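\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,a4wide}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\sH}{\mathsf H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\RG}{\mathrm R\Gamma}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
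\DeclareMathOperator{\RInd}{RInd}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\gfd}{gfd}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Super Schur--Weyl duality at roots of unity]
{Quantum super Schur--Weyl duality at all roots of unity of order greater than $m+n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20C08; Secondary 17B37, 17B56, 20G42, 20G43}
\keywords{quantum super Schur--Weyl duality, roots of unity, quantum Schur
superalgebras, mirabolic Hecke algebras, good filtration dimension}

\begin{abstract}
Let $V$ be the natural module of the quantum general linear supergroup
$GL_q(m|n)$ over any field, and let $q\ne1$ have multiplicative order
$e>m+n$. We prove that, for every $r$, the Hecke algebra maps onto the
centralizer of the quantum Schur superalgebra on $V^{\otimes r}$. Nothing is
assumed about the characteristic, the prime factors of $e$, or $\min(m,n)$.
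It follows that the tensor-space annihilator is the specialization of the
generic one, and that super Schur--Weyl duality for the mirabolic Hecke
algebra holds at all these parameters. The main step is a degree estimate for
the cohomology of quantum Borel subsupergroups. It shows that an invariant
which vanishes in superdimension $(m-1|n-1)$ is a transfer from the even
subgroup. Translation functors then express every transfer by tangles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}

In the purely even case, Schur--Weyl duality survives every specialization.
De Concini--Procesi \cite{DP76} proved this for $GL_m$, and
Du--Parshall--Scott \cite{DPS98} for its quantization. The super duality of
Berele--Regev \cite{BR87} and Sergeev was quantized by Moon \cite{Mo03} and
Mitsuhashi \cite{Mi06} at a generic parameter. Building on Wan's work
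\cite{Wan26}, Jing--Liu \cite{JL26} extended it to the mirabolic Hecke
algebra, again with $q$ an indeterminate. These super dualities rest on
semisimplicity.

Without semisimplicity the super duality can fail.
Coulembier--Etingof--Kleshchev--Ostrik \cite[Theorem~B]{CEKO} considered
$q=1$ in odd characteristic $p$, with $mn\ne0$. They showed that the
symmetric groups can give all $GL(m|n)$-endomorphisms of all tensor powers
only if $p>m+n$. They proved that this condition suffices for $GL(1|1)$ and
asked whether it always does.

We answer the quantum form of their question, for every $q\ne1$ over every
field. Most of these parameters admit no specialization to $q=1$. Examples
are the complex roots of unity whose order is not a prime power, and all
roots of unity $q\ne1$ in positive characteristic. The proof therefore takes
place in the quantum supergroup itself.

\subsection{Main Results and Methods}

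Let $\kk$ be a field and $v\in\kk^\times$. Assume that $q=v^2\ne1$, and let
$e$ be the multiplicative order of $q$. Let $V$ have a basis $\{u_a\}$
indexed by a totally ordered set of $m$ even and $n$ odd \emph{letters}.
Define
\begin{equation}\label{eq:R}
\check R(u_a\otimes u_b)=
\begin{cases}
u_b\otimes u_a,&a<b,\\
u_b\otimes u_a+(v-v^{-1})u_a\otimes u_b,&a>b,\\
v\,u_a\otimes u_a,&a=b\text{ even},\\
-v^{-1}u_a\otimes u_a,&a=b\text{ odd}.
\end{cases}
\end{equation}
The operators $\check R_1,\ldots,\check R_{r-1}$ define an action of the
Hecke algebra $H_r(q)$ on $V^{\otimes r}$. Its centralizer is the quantum
Schur superalgebra $\mathscr S_q(m|n,r)$ of \cite{DR11}.

\subsubsection{The double centralizer property}

\begin{mainthm}[Schur--Weyl duality]\label{thm:A}
If $e>m+n$, then the homomorphism
\[
H_r(q)\longrightarrow\End_{\mathscr S_q(m|n,r)}(V^{\otimes r})
\]
is surjective for every $r\ge0$.
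\end{mainthm}

We use induction on $\min(m,n)$, so we may assume that a given endomorphism
$f$ vanishes on the tensor power of an $(m-1|n-1)$-dimensional coordinate
subspace. The argument then has three steps.
\begin{enumerate}
\item Cohomology classes of positive degree act nilpotently on the Ext groups
from $V^{\otimes r}$ to the image of $f$ (Proposition~\ref{prop:nilpotent}).
\item This nilpotence forces $f$ to be a transfer from the even subgroup
(Theorem~\ref{thm:transfer}). The possible obstructions involve Frobenius
classes of arbitrarily large cohomological degree. The inequality $e\ge m+n$
places all of them in negative total degree.
\item Every transfer lies in the image of $H_r(q)$
(Theorem~\ref{thm:tangles}). Here the strict inequality $e>m+n$ is needed.
\end{enumerate}

Several ideas come from earlier work. The reduction of superdimension is
modelled on Duflo--Serganova \cite{DS05}, and the use of Koszul objects on
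Benson--Iyengar--Krause \cite{BIK08}. For $q=1$ in characteristic zero, the
cohomology ring was studied by Boe--Kujawa--Nakano \cite{BKN10}, and
Proposition~\ref{prop:grassmannian} is a case of a computation of
Sam--Snowden \cite{SS21}. The third step uses translation of Kac modules as
in Brundan--Stroppel \cite{BS12}, the skein calculus of \cite{Br17}, and the
highest-weight argument behind the minimal categorifications of
Chuang--Rouquier \cite{CR08}.

\subsubsection{Tensor-space annihilators}

Let $\mathcal O$ be the localization of $\mathbb Z[v^{\pm1}]$ at the kernel
of its map to $\kk$. Write $f^\lambda$ for the number of standard tableaux of
shape $\lambda$.

\begin{mainthm}[Annihilator]\label{thm:B}
If $e>m+n$, the annihilator of $V^{\otimes r}$ in $H_r(q)$ is obtained by
base change from the annihilator over $\mathcal O$. Its dimension is
$\sum_{\lambda\vdash r,\ \lambda_{m+1}>n}(f^\lambda)^2$.
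\end{mainthm}

\subsubsection{The mirabolic Hecke algebra}

Adjoin a smallest even letter $\star$, and put
$\widetilde V=\kk u_\star\oplus V$. Let $\mathcal P_j$ project
$\widetilde V^{\otimes r}$ onto the span of the words beginning with $j$
stars. Up to a rescaling of the tensor basis, the operators
$-v\check R_i^{-1}$ and $\mathcal P_j$ give the action of
$H_r^{\mathrm{mir}}(q)$ constructed in \cite{JL26}. Deleting stars identifies
$\widetilde V^{\otimes r}$ with
$\bigoplus_a(V^{\otimes a})^{\oplus\binom ra}$. This is a module over
$\mathscr S_q(m|n;\le r)=\bigoplus_{a\le r}\mathscr S_q(m|n,a)$.

\begin{mainthm}[Mirabolic duality]\label{thm:C}
If $e>m+n$, the images of $H_r^{\mathrm{mir}}(q)$ and
$\mathscr S_q(m|n;\le r)$ in $\End_\kk(\widetilde V^{\otimes r})$ are each
other's centralizers, for every $r$.
\end{mainthm}

For indeterminate $q$ this is the duality of \cite{JL26}. We do not treat
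$q=1$, and we do not give generators for the annihilator.

\subsection{Organization}

Section~\ref{sec:prelim} collects the structure theory that we use.
Section~\ref{sec:induction} computes some induced modules and proves the
nilpotence statement. Section~\ref{sec:estimates} contains the degree
estimates, and Section~\ref{sec:tangles} identifies the transfers. The main
theorems are deduced in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

We begin with quantum supergroups and their parabolic subgroups. Next we
compare different orderings of the letters. The section ends with the
required bounds for even quantum groups.

If $e=\infty$ the Hecke algebra is semisimple, and if $mn=0$ then
Theorem~\ref{thm:A} is proved in \cite{DPS98}. Replacing $v$ by $-v^{-1}$
exchanges the parities. Until Section~\ref{sec:proofs} we therefore assume
\[
m\ge n\ge1,\qquad m+n<e<\infty .
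\]
In particular $e\ge3$.

\subsection{Quantum supergroups and parabolic subgroups}

We identify the letters with the weights $\ep_1,\ldots,\ep_m$ (even) and
$\delta_1,\ldots,\delta_n$ (odd). In the \emph{standard ordering} the even
letters come first. A root $a-b$ is even if $a$ and $b$ have the same parity,
and odd otherwise.

Cut the ordered alphabet into intervals, called \emph{blocks}. Over
$\mathbb Q(v)$, consider the FRT bialgebra of \eqref{eq:R}, its block upper
or lower triangular quotient, and its block diagonal quotient. In the Hopf
envelope of each, take the $\mathbb Z[v^{\pm1}]$-subalgebra generated by the
matrix entries and their antipodes, and specialize it to $\kk$. This defines
the quantum supergroup $G=GL(m|n)$, an upper or lower \emph{parabolic} $Q$,
and its \emph{Levi quotient} $L$. These are ordinary Hopf algebras, since the
signs are built into \eqref{eq:R}. A \emph{module} is a comodule for the
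coordinate algebra, and $\one$ is the trivial module. The roots of an upper
parabolic are the $a-b$ with $a$ in an earlier block than $b$. Those of a
lower parabolic are their negatives.

We use the following standard structure theory; see \cite{Ma89,KT91,ZZ06}.

\begin{enumerate}[label=(Q\arabic*)]
\item The finite-dimensional $G$-modules form a ribbon category, with
braiding $\check R$ on $V\otimes V$. There is a one-dimensional module $\Ber$
of weight $\sum\ep_i-\sum\delta_j$. In the standard ordering, the even and
odd blocks $V_0,V_1$ define parabolics $P$ (upper) and $P^-$ (lower), with
Levi quotient $G_0=GL_m\times GL_n$. The coordinate algebra of $G$ has a
triangular decomposition $\Lambda\otimes\kk[G_0]\otimes\Lambda'$, where
$\Lambda,\Lambda'$ are quantum exterior algebras of dimension $2^{mn}$.

\item The coordinate algebra of $Q$ is the smash product of that of $L$ with
a connected graded Hopf algebra in Yetter--Drinfeld modules. Let $\cU_Q$ be
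the graded dual of the latter. It is an $L$-module algebra with a PBW basis
in root vectors $E_\gamma$, with divided powers for even $\gamma$ and
exponents at most one for odd $\gamma$. For blocks $I<J$ of an upper
parabolic, the root vectors are the normalized entries of
$l_{II}^{-1}l_{IJ}$, where $l$ is the triangular $L$-operator. They span the
$L$-submodule $V_I\otimes V_J^*$ and satisfy the relations of a rectangular
quantum supermatrix. The families $(I,J)$ and $(I',J')$ commute up to
$R$-matrices, except for an additional term with a factor from $(I,J')$ when
$I<I'\le J<J'$. Lower parabolics are described symmetrically.
\end{enumerate}
For a lower parabolic $Q^-$ in the standard ordering, we also use
$P\cap Q^-$, which is defined by killing both sets of matrix entries. Then
(Q2) holds with $P\cap L$ in place of $L$ and with only the even roots of
$Q^-$. Triangular decomposition gives
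\begin{equation}\label{eq:mackey}
(\RInd_{Q^-}^GW)|_P=\RInd_{P\cap Q^-}^PW,
\end{equation}
and likewise with upper and lower exchanged.

A complex is \emph{assembled from} certain complexes if it is obtained from
them by finitely many extensions. Vanishing of cohomology in a given degree
passes from the pieces to the assembled complex.

We record two consequences of (Q2). First, let $Q'\subset Q$ be the preimage
of a parabolic $Q'_L\subset L$. On inflated modules, $\RInd_{Q'}^Q$ is then
the inflation of $\RInd_{Q'_L}^L$. Second, filter a finite-dimensional
$Q$-module $W$ by a central cocharacter of $L$ that is positive on the roots
of $Q$, and let $W_s$ be the graded pieces. Then
\begin{equation}\label{eq:HS}
\RG(Q,W)\ \text{is assembled from the complexes}\ \
\RG\bigl(L,W_s\otimes\Ext^i_{\cU_Q}(\one,\one)\bigr)[-i].
\end{equation}
Only terms of central weight zero contribute, and there are finitely many of
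them. In particular $H^*(Q,\one)=H^*(L,\one)$.

For an odd root $\gamma$, the Ext algebra of $\kk[E_\gamma]/(E_\gamma^2)$ is
$\kk[\zeta_\gamma]$. For an even root, the divided power algebra is the
tensor product of $\kk[E_\gamma]/(E_\gamma^e)$ with an ordinary divided power
algebra on $E_\gamma^{(e)}$. Its Ext algebra is therefore
$\Lambda(\lambda_\gamma)\otimes F_\gamma$. Here $\zeta_\gamma$ and
$\lambda_\gamma$ have degree $1$ and weight $-\gamma$, and
\begin{equation}\label{eq:frobenius}
F_\gamma\ \text{is spanned by classes of weight $-es\gamma$ and degree at most $2s$}
\qquad(s\ge0).
\end{equation}
The PBW filtration shows, as in \cite{GK93}, that each weight of
$\Ext^i_{\cU_Q}(\one,\one)$ occurs in degree $i$ in the tensor product of
these algebras over the roots of $Q$.

\subsection{Reordering the letters}

The next lemma is the odd reflection twist of Khoroshkin--Tolstoy
\cite{KT94}.

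\begin{lemma}\label{lem:reorder}
Exchanging two adjacent letters of different parity in one block gives
monoidal equivalences on the modules of $G$, $Q$ and $L$. They preserve
weights and $V$, and they commute with restriction, inflation and induction.
For $G$ the equivalence is braided.
\end{lemma}

\begin{proof}
Let $a<b$ be the two letters. The coquasitriangular form of their $GL(1|1)$
is a $2$-cocycle, which we pull back to the three coordinate algebras. On
$V\otimes V$ it is the operator $J$ with
\[
J(u_b\otimes u_a)=u_b\otimes u_a+(v-v^{-1})u_a\otimes u_b
\]
that rescales $u_a\otimes u_a$ and $u_b\otimes u_b$ and fixes the other basis
vectors. A calculation on the span of $u_a\otimes u_b$ and $u_b\otimes u_a$
shows that $J\check RJ^{-1}$ is \eqref{eq:R} for the new ordering. The new
coordinate algebras are thus cocycle twists of the old ones. Twisting leaves
the coalgebras and the maps between them unchanged.
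\end{proof}

\subsection{Good filtration dimension}

Let $Y$ be a finite-dimensional module over a product of even quantum groups
$GL_d$. Its good filtration dimension $\gfd Y$ is the least length of a
coresolution by modules with good filtration \cite{FP86}. The cohomology of
$Y$ vanishes above degree $\gfd Y$. Tensor products of modules with good
filtration have good filtrations, so $\gfd$ is subadditive on tensor
products. The natural module and its dual have good filtrations, as do the
homogeneous parts of the quantum matrix algebra over $GL_d\times GL_d$. For
these facts see \cite{Do96}.

The strong linkage principle holds for every root of unity and every field
\cite{An03}. As in \cite[II.6.20]{Ja03}, it implies that the simple
$GL_d$-module of highest weight $\mu$ satisfies
\begin{equation}\label{eq:linkage}
\gfd L(\mu)\le\sum_{i<j}\Bigl\lfloor\frac{\mu_i-\mu_j+j-i-1}{e}\Bigr\rfloor .
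\end{equation}
For a weight $\mu$ whose entries are all nonnegative or all nonpositive, put
$|\mu|=\sum|\mu_i|$ and call $\mu$ \emph{one-signed}.

\begin{lemma}\label{lem:gfd}
Let $d\le e$, and let $\mu$ be dominant.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\mu$ is one-signed, then $\gfd L(\mu)\le(d-1)|\mu|/e$.
\item Suppose that $\mu=\sigma+e\tau$, where $\tau$ is one-signed and any two
entries of $\sigma$ differ by at most $e-d$. Then
$\gfd L(\mu)\le(d-1)|\tau|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), by symmetry assume $\mu\ge0$. The terms of \eqref{eq:linkage} with a
given $i$ have sum at most $\sum_{h=0}^{d-2}\lfloor(\mu_i+h)/e\rfloor$. These
are the $d-1$ smallest terms in the identity
$\sum_{h=0}^{e-1}\lfloor(\mu_i+h)/e\rfloor=\mu_i$, so their sum is at most
$(d-1)\mu_i/e$. In (ii), the $(i,j)$ term is at most $\tau_i-\tau_j$.
\end{proof}

\section{Induced modules and the cohomology ring}\label{sec:induction}

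This section starts with induction across projective superspaces. From it we
obtain the cohomology of a super Grassmannian. We apply the result to
endomorphisms that vanish in smaller superdimension.

\subsection{Projective superspaces}

For a parabolic $Q$, let $d_Q$ be the number of its even roots. Let
$\omega_Q$ be the one-dimensional module whose weight is the sum of the even
roots minus the sum of the odd roots. It is a product of powers of the
Berezinians of the blocks. For $Q'\subset Q$, put
\[
\Ind_!W=\RInd_{Q'}^Q(W\otimes\omega_{Q'}\otimes\omega_Q^{-1})[d_{Q'}-d_Q],
\qquad
\sH^j(Q,W)=H^{j+d_Q}(Q,W\otimes\omega_Q).
\]
The functor $\Ind_!$ is transitive, and $\sH^j(Q',W)=\sH^j(Q,\Ind_!W)$. If
$W$ is a $Q$-module, then $\Ind_!W=W\otimes\Ind_!\one$.

For a Borel subgroup of $GL_d$ we have $\Ind_!\one=\one$. If $\nu$ is a
one-signed weight, then $\Ind_!\nu$ lies in degrees $\le0$. By strong
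linkage, all weights of its cohomology have the same sign and size as $\nu$.

Now let $Q\subset GL(a|b)$ be a parabolic with two blocks, one of which is a
single even letter. The \emph{even degree} of a weight is the sum of its
$\ep$-coordinates.

\begin{lemma}\label{lem:projective}
Induction from $Q$ has cohomological dimension less than $a$ and changes even
degrees by at most $b$. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $a>b$, then $\RInd\one\cong\one\cong\Ind_!\one$;
\item if $a=b$, then $\omega_Q=\Ber^{\pm1}$, and there is a triangle
$\Ind_!\one\to\one\to\omega_Q[a]$.
\end{enumerate}
The same statements hold with the parities, and $a$ and $b$, exchanged.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reorder} and symmetry, it suffices to treat an upper
parabolic in the standard ordering, with first block $\ep_1$. Then $\omega_Q$
has weight $(a-b)\ep_1-\Ber$. Restrict to $P^-$ by \eqref{eq:mackey}, and
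induce first across the missing odd roots $\delta_i-\ep_1$. It follows that,
over $G_0$, the complex $\RInd W$ is assembled from
\[
\RInd_{Q\cap G_0}^{G_0}\bigl(W\otimes j\ep_1\otimes\Lambda^j\bigr)
\qquad(0\le j\le b),
\]
where $\Lambda^j$ is the $j$th exterior power of the dual natural
$GL_b$-module. This gives the first assertion.

For $GL_a$, the derived induction of $c\ep_1$ is $\one$ if $c=0$, zero if
$0<c<a$, and $\det[1-a]$ if $c=a$. For $W=\one$ and $a>b$, only $j=0$
contributes. For $W=\omega_Q$, the term $j=b$ gives $\one[1-a]$. The only
other contribution is $\omega_Q$, from $j=0$ when $a=b$. If $a=b=1$, both lie
in degree zero, and $\omega_Q$ is the socle by Frobenius reciprocity.
\end{proof}

Give $GL(k|k)$ the standard ordering. Let $R_k^+$ and $R_k^-$ be its upper
and lower parabolics with blocks of sizes $1,2k-2,1$. Two applications of
Lemma~\ref{lem:projective} give triangles
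\begin{equation}\label{eq:triangles}
\Ind_!^{R_k^+}\one\longrightarrow\one\xrightarrow{\ \eta_k\ }\Ber^{-1}[k],
\qquad
\Ind_!^{R_k^-}\one\longrightarrow\one\xrightarrow{\ \xi_k\ }\Ber[k].
\end{equation}

For $GL(1|1)$, write $y=\eta_1$, $x=\xi_1$ and $t=xy$. Its modules of central
weight zero are the graded modules over an exterior algebra on two
generators. Hence
\[
\bigoplus_{s\in\mathbb Z}H^*(GL(1|1),\Ber^s)=\kk[x,y],
\qquad H^*(GL(1|1),\one)=\kk[t].
\]
The fibers of $y$ and $x$ are $\Ind_!\one$ for the upper Borel subgroups in
the orderings $\ep\delta$ and $\delta\ep$, respectively. The natural module
and its dual are projective, so $x$ and $y$ act on them by zero.

\subsection{A super Grassmannian}

Let $k\ge2$, and let $Q\subset GL(k|k)$ be the upper parabolic with a first
block of dimension $(k-1|k-1)$ and a second block $C$ of dimension $(1|1)$.
Let $t$ be the class of $GL(C)$.

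\begin{proposition}\label{prop:grassmannian}
The classes $1,t,\ldots,t^{k-1}$ define an isomorphism
$\bigoplus_{i<k}\one[-2i]\cong\RInd_Q^{GL(k|k)}\one$.
\end{proposition}

\begin{proof}
Put $N=\RInd\one$, and let $N'$ be the cone of $t:N[-2]\to N$. We first find
the cohomology of $N'$. Let $Q^{\ep\delta}$ and $Q^{\delta\ep}$ be obtained
by splitting $C$ in the two possible orders. Factoring $t$ through
$\Ber_C[-1]$ shows that $N'$ is assembled from
\[
\RInd_{Q^{\ep\delta}}\one\qquad\text{and}\qquad
\RInd_{Q^{\delta\ep}}(\Ber_C)[-1].
\]
Compute each in two steps, through the parabolic that separates only the last
letter. By Lemma~\ref{lem:projective}(i), the first step takes $\one$ to
$\one$ in the first case and $\Ber_C$ to $\Ber[1-k]$ in the second. By part
(ii), $N'$ is then assembled from
\[
\one,\qquad\Ber[1-k],\qquad\Ber[-k],\qquad\one[1-2k].
\]
Factoring $t$ through $\Ber_C^{-1}[-1]$ gives the same list with $\Ber^{-1}$
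in place of $\Ber$. So the cohomology of $N'$ is $\one$ in degrees $0$ and
$2k-1$, and zero elsewhere.

We next show that $N$ is bounded. The long exact sequence shows that all
composition factors of its cohomology are trivial. The trivial $GL(C)$-module
has a coresolution whose $s$th term is induced from the character $\Ber_C^s$
of the Borel subgroup of type $\ep\delta$. By Lemma~\ref{lem:projective},
$\RInd_{Q^{\ep\delta}}\Ber_C^s$ lies in degrees $\le2k$, and its weights have
even degree at least $s-2k$. Trivial composition factors therefore occur only
in degrees $\le4k$.

Now $H^0(N)=\one$, and $t:H^{j-2}(N)\to H^j(N)$ is bijective for
$j\ne0,2k-1,2k$. Boundedness gives $H^j(N)=0$ for $j\ge2k-1$, and the result
follows.
\end{proof}

Reorder the letters of $GL(k|k)$ into blocks $C_1,\ldots,C_k$ of dimension
$(1|1)$, and let $Z$ be the resulting upper parabolic. Write $x_i,y_i,t_i$
for the classes of $GL(C_i)$. Iterating Proposition~\ref{prop:grassmannian}
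gives
\begin{equation}\label{eq:splitting}
H^*(Z,W)=\bigoplus_{0\le a_i<i}t_1^{a_1}\cdots t_k^{a_k}\,H^*(GL(k|k),W),
\end{equation}
where each summand is a shifted copy of $H^*(GL(k|k),W)$. The same holds for
a parabolic having $GL(k|k)$ as a Levi factor and the preimage of $Z$ in it.

\begin{corollary}\label{cor:classes}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item On $Z$, the classes $\eta_k$ and $\xi_k$ are scalar multiples of
$y_1\cdots y_k$ and $x_1\cdots x_k$.
\item A power of $\xi_k$ acts by zero on the natural $GL(k|k)$-module and on
its dual.
\item The restriction $H^*(GL(k|k),\one)\to H^*(R_k^+,\one)$ is surjective.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:HS}, $H^*(Z,\one)=\kk[t_1,\ldots,t_k]$, and $H^*(Z,\Ber)$ and
$H^*(Z,\Ber^{-1})$ are free over this ring on $\prod x_i$ and $\prod y_i$.
This proves (i). Over $Z$ the natural module is filtered by the $C_i$, and
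$x_i$ kills $C_i$ and $C_i^*$. Restriction to $Z$ is faithful by
\eqref{eq:splitting}, which gives (ii).

By \eqref{eq:splitting}, $H^*(R_k^+,\one)=H^*(GL(k-1|k-1),\one)$ lies in even
degrees, and $H^*(GL(k|k),\Ber)$ lies in degrees congruent to $k$ modulo $2$.
Twisting \eqref{eq:triangles} gives a triangle
$\Ber[-k]\to\one\to\RInd_{R_k^+}\one$. Its connecting maps on cohomology
vanish by parity, which proves (iii).
\end{proof}

\subsection{Nilpotence}

Return to $G=GL(m|n)$ in the standard ordering. For $0\le k\le n$, let $Q_k$
and $Q_k^-$ be the upper and lower parabolics in which the last $k$ even
letters and the first $k$ odd letters form one block. All other blocks are
single letters, which we call \emph{outer}. Thus $Q_0$ is the upper Borel
subgroup. Let $Z_k\subset Q_k$ be the preimage of $Z$, and let $\Ber_k$ be
the Berezinian of the middle block.

Put $T=V^{\otimes r}$. The last block of $Z_n$ is $C_n$. The
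\emph{$C_n$-degree} of a weight is the sum of its two coordinates in that
block.

\begin{proposition}\label{prop:nilpotent}
Let $X$ be a finite-dimensional $G$-module whose weights all have positive
$C_n$-degree. Then every homogeneous element of $H^{>0}(G,\one)$ acts
nilpotently on $H^*(G,X\otimes T^*)$.
\end{proposition}

\begin{proof}
Put $W=X\otimes T^*$. By Lemma~\ref{lem:projective}(i) and
\eqref{eq:splitting}, $H^*(G,W)=H^*(Q_n,W)$ embeds in $H^*(Z_n,W)$. It
suffices to show that each $t_i$ is nilpotent on the latter.

We start with $t_n$. Filter $X$ and each factor $V^*$ by modules inflated
from the Levi quotient. A graded piece of $W$ with a tensor factor $C_n^*$ is
killed by $t_n$. Every other piece has positive $C_n$-degree. Since $C_n$ is
the last block, $\Ext^*_{\cU_{Z_n}}(\one,\one)$ has nonnegative $C_n$-degree.
Such a piece therefore has no cohomology, by \eqref{eq:HS}. So $t_n$ is
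nilpotent.

To pass from $t_{i+1}$ to $t_i$, consider $GL(2|2)$ and its cohomology ring
$A$. By \eqref{eq:splitting}, the lowest classes $x_1x_2$ and $y_1y_2$ come
from $GL(2|2)$, so $t_1t_2\in A$. Also $\kk[t_1,t_2]=A\oplus At_2$, so
$t_1+at_2\in A$ for some $a\in\kk$. Here $a\ne0$, since otherwise
$t_1t_2\in A\cap At_2$. Thus $t_1$ and $at_2$ are the roots of one monic
quadratic over $A$. For each $s$ there are consequently $p_s,p_s'\in A$ with
\[
(at_2)^s=p_s+p_s'\,at_2,\qquad t_1^s=p_s+p_s'\,t_1 .
\]
Merge the blocks $C_i,C_{i+1}$ of $Z_n$, and let $H$ be the cohomology of $W$
over the resulting parabolic. Then $H^*(Z_n,W)=H\oplus t_{i+1}H$. If
$t_{i+1}^s$ acts by zero, then $p_s$ and $p'_s$ kill $H$, and so $t_i^s$ acts
by zero.
\end{proof}

\section{Degree estimates and the transfer}\label{sec:estimates}

Put $M=T\otimes T^*$. We first describe two parallel families of long exact
sequences. One of them bounds the cohomology of $M$ over the standard Borel
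subgroup. We extend that bound to certain nonstandard Borel subgroups, and
then use the other family to produce transfers.

\subsection{Two families of exact sequences}

Put $P_k=P\cap Q_k^-$, and define
\[
\sH^j(P_k,W)=H^{j+d_{Q_k^-}}(P_k,W\otimes\omega_P\otimes\omega_{Q_k^-}).
\]
Let $(A_k,\beta_k,\theta_k)$ be either $(Q_k,\Ber_k^{-1},\eta_k)$ or
$(P_k,\Ber_k,\xi_k)$. By \eqref{eq:triangles} and \eqref{eq:mackey}, there
are natural exact sequences
\begin{equation}\label{eq:les}
\sH^j(A_{k-1},W)\longrightarrow\sH^j(A_k,W)
\xrightarrow{\ \theta_k\ }\sH^{j+k}(A_k,W\otimes\beta_k).
\end{equation}
Write $\sH^j(A_k,W)_\loc=\varinjlim_s\sH^{j+sk}(A_k,W\otimes\beta_k^s)$ for
the localization at $\theta_k$.

Lemma~\ref{lem:projective}(i) gives $\sH^j(Q_n,W)=H^j(G,W)$ for a $G$-module
$W$, and $\sH^j(P_n,W)=\sH^j(P,W)=\sH^j(Q_0,W)$ for a $P$-module $W$. The
group $P_0$ is the lower Borel subgroup of $G_0$, and
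$\sH^j(P_0,W)=H^j(G_0,W)$. We thus obtain a map
\begin{equation}\label{eq:transfer}
\tr:\ W^{G_0}=\sH^0(P_0,W)\to\sH^0(P_n,W)=\sH^0(Q_0,W)\to\sH^0(Q_n,W)=W^G,
\end{equation}
natural in the $G$-module $W$. We call it the \emph{transfer}.

A \emph{$k$-character} is a product
$\chi=\bigotimes_{l\ge\max(k,1)}\beta_l^{i_l}$ with all $i_l\ge0$. Its
\emph{size} is $\|\chi\|=\sum l\,i_l$. Fix a real number $b$ and a bounded
complex $W$ of $A_n$-modules.

\begin{lemma}\label{lem:telescope}
Assume the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $0$-character $\chi$, we have $\sH^j(A_0,W\otimes\chi)=0$
whenever $j\ge b+\|\chi\|$ and $(j,\chi)\ne(b,\one)$.
\item For $k\ge1$ and each $k$-character $\chi$, we have
$\sH^j(A_k,W\otimes\chi)_\loc=0$ whenever $j\ge b+\|\chi\|$.
\end{enumerate}
Then $\sH^j(A_n,W)=0$ for $j>b$. If $b=0$, the map
$\sH^0(A_0,W)\to\sH^0(A_n,W)$ is surjective.
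\end{lemma}

\begin{proof}
We show by induction that (a) holds for $A_k$ and $k$-characters. By
\eqref{eq:les} and the case $k-1$, the map $\theta_k$ is injective on each
group in the range of (a), and its target is again in that range. Such a
group embeds in its localization, which is zero by (b). If $b=0$, we have in
particular $\sH^k(A_k,W\otimes\beta_k)=0$. Then \eqref{eq:les} gives
surjectivity at each step.
\end{proof}

\subsection{The standard Borel subgroup}

In the next proposition we also allow $n=0$. For
$\mathbf a\in\mathbb Z_{\ge0}^m$ and $\mathbf b\in\mathbb Z_{\ge0}^n$, write
$(-\mathbf a|\mathbf b)=-\sum a_i\ep_i+\sum b_j\delta_j$.

\begin{proposition}\label{prop:standard}
We have $\sH^j\bigl(Q_0,M\otimes(-\mathbf a|\mathbf b)\bigr)=0$ for
\[
j>b:=\frac{(m-1)|\mathbf a|+(n-1)|\mathbf b|}{e}.
\]
Moreover, the map $M^{G_0}\to\sH^0(Q_0,M)$ is surjective.
\end{proposition}

\begin{proof}
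Apply $\Ind_!$ from $Q_0$ to $P$. This reduces the first assertion to the
same bound for $\sH^j(P_n,M\otimes Y)$. Here $Y$ is a $G_0$-module whose
weights have the form $(-\mathbf a'|\mathbf b')$, with nonnegative
$\mathbf a',\mathbf b'$ of sizes $|\mathbf a|,|\mathbf b|$. The second
assertion concerns $Y=\one$. We check the hypotheses of
Lemma~\ref{lem:telescope} for $W=M\otimes Y$.

Write a $k$-character as $\chi=\chi'\otimes\Ber_k^s$, where $\chi'$ is
supported on the outer letters. The even and odd parts of $\chi'$ are
one-signed, each of size $c=\|\chi\|-ks$. After localization, the factor
$\Ber_k^s$ only shifts degrees by $ks$. So it suffices to prove that
\begin{equation}\label{eq:xbound}
\sH^j(P_k,M\otimes Y\otimes\chi')_\loc=0\qquad\text{for}\quad
j>b+\frac{(m+n-2)c}{e}-k^2,
\end{equation}
where no localization is made if $k=0$.

Merge the outer even letters into one block, and likewise the outer odd
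letters. Applying $\Ind_!$ replaces $\chi'$ by modules $Y'$ in degrees
$\le0$, whose weights have the same signs and sizes as $\chi'$. Let $\Gamma$
be the set of roots of the resulting radical algebra $\cU$. They have the
form $\ep_{\rm mid}-\ep_{\rm out}$ or $\delta_{\rm out}-\delta_{\rm mid}$.
The remaining shift in the definition of $\sH$ is $|\Gamma|$, and the
remaining twist has weight $\omega=\sum_{\gamma\in\Gamma}\gamma-k\Ber_k$.

Now use \eqref{eq:HS}. By Corollary~\ref{cor:classes}(ii), localization kills
every graded piece of $M$ having a tensor factor from the middle block. What
is left is a module $M'$ with good filtration over
\[
L_0=GL_{m-k}\times GL_k\times GL_k\times GL_{n-k}.
\]
The odd root vectors of the middle block generate a quantum exterior algebra.
Its Ext algebra is a quantum matrix algebra $\bigoplus_hS^h$, which also has
a good filtration. A nonzero group in \eqref{eq:xbound} therefore requires
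\begin{equation}\label{eq:term}
H^a(L_0,\ M'\otimes Y\otimes Y'\otimes Y''\otimes S^h\otimes\Ber_k^s)\ne0,
\qquad j\le a+i+h-ks-|\Gamma|,
\end{equation}
for some $s$ and some composition factor $Y''$ of
$\omega\otimes\Ext^i_\cU(\one,\one)$. By \eqref{eq:frobenius}, the highest
weight of $Y''$ has the form
\[
-k\Ber_k+\sum_{\gamma\in J}\gamma-e\sum_{\gamma\in\Gamma}s_\gamma\gamma,
\qquad\text{with}\quad J\subset\Gamma,\quad
i\le|\Gamma|-|J|+2\sum s_\gamma .
\]

Put $N_\gamma=m$ for the $\ep$-roots in $\Gamma$ and $N_\gamma=n$ for the
$\delta$-roots. Apply Lemma~\ref{lem:gfd}(i) to $Y,Y'$ and
Lemma~\ref{lem:gfd}(ii) to $Y''$. This gives
\[
a\le b+\frac{(m+n-2)c}{e}+\sum(N_\gamma-2)s_\gamma .
\]
Let $w$ be the linear form with value $m/(m+n)$ on the middle even letters,
$-n/(m+n)$ on the middle odd letters, and $0$ on the outer letters. Then
$w(\gamma)=N_\gamma/(m+n)\le1$ for $\gamma\in\Gamma$. Also $w(\Ber_k)=k$, the
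weights of $S^h$ have $w=-h$, and the weights of $Y$ have $w\le0$. Only
central weight zero contributes to \eqref{eq:term}, so
\[
h-ks\le-k^2+|J|-\frac e{m+n}\sum N_\gamma s_\gamma .
\]
Adding the three inequalities yields
\[
j\le b+\frac{(m+n-2)c}{e}-k^2+\Bigl(1-\frac e{m+n}\Bigr)\sum N_\gamma s_\gamma .
\]
The last term is nonpositive, which proves \eqref{eq:xbound}.
\end{proof}

\subsection{Nonstandard Borel subgroups}

Fix $1\le k\le n$, and put $m'=m-k$ and $n'=n-k$. Let $V'=V_0'\oplus V_1'$ be
spanned by the outer letters. In this subsection we call the letters of $C_i$
simply $\delta_i$ and $\ep_i$, and we order them with $\delta_i$ first. Let
$B\subset Z_k$ be the upper Borel subgroup for the ordering
\[
V_0',\quad\delta_1,\ep_1,\ \ldots,\ \delta_k,\ep_k,\quad V_1'.
\]
Put $\alpha_i=\delta_i-\ep_i$. The class $y_i\in H^1(B,\alpha_i)$ is dual to
$E_{\alpha_i}$. We write $[y^{-1}]$ for localization at $y_1\cdots y_k$, with
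the same convention for degrees as above.

\begin{proposition}\label{prop:nonstandard}
Let $\chi$ be a $k$-character for the family $(Q_l)$. Then
$\sH^j(B,M\otimes\chi)[y^{-1}]=0$ for $j\ge\|\chi\|$.
\end{proposition}

\begin{proof}
As before, we may discard the middle part of $\chi$. So let
$\chi=(-\mathbf a|\mathbf b)$ be supported on the outer letters, with
$|\mathbf a|=|\mathbf b|=c$. We must prove vanishing for $j\ge c$. Let $B'$
be the standard Borel subgroup of $GL(V')$, and put
$M'=V'^{\otimes r}\otimes(V'^{\otimes r})^*$.

\emph{Step 1: reduction to $B'$.}
Consider the parabolic with blocks $V_0',C_1,\ldots,C_k,V_1'$. Let $L$ be its
Levi quotient and $\cU$ its radical algebra. The image of $B$ in $L$ is
$D=B_0'\times B_C$, where $B_0'$ is the even part of $B'$ and $B_C$ is the
product of the Borel subgroups of the $GL(C_i)$. By (Q2), the root vectors in
$V_0'\otimes V_1'^*$ generate an $L$-stable normal subalgebra $\cU'$ of
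$\cU$. Let $\cU''$ be the quotient algebra. Form the bar complexes
\[
N=\RHom_{\cU'}(\one,M),\qquad K=\RHom_{\cU''}(\one,\one),
\]
which are complexes of $L$-modules. Take $\cU'$-cohomology first, and then
filter by central weights as in \eqref{eq:HS}. For a weight $\psi$, this
shows that $\RG(B,M\otimes\psi)$ is assembled from summands of
$\RG(D,N\otimes K\otimes\psi)$. The construction is compatible with the
$y_i$, which have central weight zero.

As an $L$-module, $M$ is the direct sum of $M'$ and of tensor products having
a factor $C_i$ or $C_i^*$. The latter summands are killed by
$\RG(B_C,-)[y^{-1}]$, even after tensoring with $K\otimes\psi$. The group
$B_C$ acts trivially on $M'$ and on $\cU'$. So this functor, applied to each
term of the bar complex $N$, replaces $M$ by $M'$. The new bar differential
is given by the compression to $M'$ of the action of $\cU'$.

This compression is the action of the odd root vectors of $B'$. Indeed, an
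entry of the $L$-operator on $M$ is a sum of products of entries of
$\check R^{\pm1}$, one for each tensor factor. A term whose auxiliary index
enters some $C_i$ changes the $C_i$-weight of a tensor factor, so it
compresses to zero. The remaining terms form the $L$-operator of $GL(V')$.

Filtering by $B_C$-cohomological degree, we conclude that
$\RG(B,M\otimes\psi)[y^{-1}]$ is assembled from complexes
\begin{equation}\label{eq:pieces}
\RG(B',M'\otimes\nu)[-g],\qquad
\nu\ \text{a weight of}\ H^g(B_C,K\otimes\psi)[y^{-1}].
\end{equation}

\emph{Step 2: the weights that survive.}
Take the pairs of blocks in order of decreasing distance. Cut each rectangle
$V_0'\otimes C_i^*$ into rows. Cut each rectangle $C_i\otimes V_J^*$ into
columns, beginning with the last. By (Q2), this presents $\cU''$ as an
iterated extension by $B_C$-stable normal subalgebras. Each of them belongs
to a pair of roots $\{\beta,\beta+\alpha_i\}$, and is a twisted tensor
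product of the two rank-one algebras. There are two types of pairs.
\begin{itemize}
\item[(I)] The root $\beta$ is odd. The even root $\gamma=\beta+\alpha_i$ is
$\ep_{\rm out}-\ep_i$, $\delta_i-\delta_{\rm out}$, or $\delta_i-\delta_l$
with $i<l$.
\item[(II)] The root $\beta=\ep_i-\ep_l$ is even, with $i<l$. There are
$\binom k2$ such pairs.
\end{itemize}
In each central weight, $K$ is thus assembled over $B_C$ from the tensor
product of the Ext algebras of the pairs.

For a pair of type (I), the Ext algebra is
$\kk[\zeta_\beta]\otimes\Lambda(\lambda_\gamma)\otimes F_\gamma$. The
operator $E_{\alpha_i}$ acts on it as a skew derivation and sends
$\lambda_\gamma$ to a nonzero multiple of $\zeta_\beta$. It kills
$\zeta_\beta$ and $F_\gamma$ for weight reasons, as $e\ge3$. So this algebra
is the direct sum of $F_\gamma$ and a free module over
$\kk[E_{\alpha_i}]/(E_{\alpha_i}^2)$. Tensor products with the free part
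disappear when $y_i$ is inverted. Hence only $F_\gamma$ survives from a pair
of type (I). For pairs of type (II) we keep all weights.

\emph{Step 3: counting degrees.}
Let $w$ be the linear form that vanishes on the outer letters and satisfies
\[
w(\ep_i)=-\frac{m'+2i-1}{e},\qquad w(\delta_i)=w(\ep_i)+1 .
\]
A weight $\mu$ has nonzero localized $B_C$-cohomology only if its middle part
is $\sum s_i\alpha_i$. That cohomology lies in degree $\sum s_i=w(\mu)$. So a
class in $K$ of degree $h$ and weight $\mu$ contributes $h+w(\mu)$ to $g$ in
\eqref{eq:pieces}. Since $e\ge m'+n'+2k$, we have
\begin{equation}\label{eq:slopes}
\begin{gathered}
e\,w(\ep_{\rm out}-\ep_i)\ge m'+1,\qquad
e\,w(\delta_i-\delta_{\rm out})\ge n'+1,\\
e\,w(\ep_i-\ep_l)=e\,w(\delta_i-\delta_l)\ge2\quad(i<l).
\end{gathered}
\end{equation}

Take $\psi=\chi\otimes\omega_B$. The outer part of $\omega_B$ is
$\omega_{B'}$. In the number $w(\omega_B)-(d_B-d_{B'})$, a pair of type (I)
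contributes $0$, a pair of type (II) contributes $-2$, and each $\alpha_i$
contributes $-1$. The total is $-k^2$.

Now apply Proposition~\ref{prop:standard} for $GL(V')$ to \eqref{eq:pieces}.
The contributions to the highest possible degree $j$ are as follows.
\begin{itemize}
\item The character $\chi$ contributes $(m'+n'-2)c/e\le c$.
\item A class of weight $-es\gamma$ in $F_\gamma$, with
$\gamma=\ep_{\rm out}-\ep_i$, increases $|\mathbf a|$ by $es$. By
\eqref{eq:slopes}, it contributes at most $2s-es\,w(\gamma)+(m'-1)s\le0$. The
roots $\delta_i-\delta_{\rm out}$ behave in the same way.
\item For an even root $\gamma$ between two middle blocks, such a class
contributes at most $2s-es\,w(\gamma)\le0$.
\item In a pair of type (II), the class $\lambda_\beta$ contributes less than
$1$. The powers of $\zeta_{\beta+\alpha_i}$ contribute at most $0$, since
$w(\beta+\alpha_i)>1$.
\end{itemize}
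Altogether $j\le c-k^2+\binom k2<c$.
\end{proof}

\subsection{Invariants that are transfers}

Let $\varphi:W\to M$ be a homomorphism of finite-dimensional $G$-modules.

\begin{theorem}\label{thm:transfer}
If every homogeneous element of $H^{>0}(G,\one)$ acts nilpotently on
$H^*(G,W)$, then $\varphi(W^G)\subset\tr(M^{G_0})$.
\end{theorem}

\begin{proof}
We first lift the invariants to a Koszul object. By
Corollary~\ref{cor:classes}(iii), the restriction
$H^*(G,\one)\to H^*(Q_k,\one)$ is surjective for every $k$. By
\eqref{eq:splitting}, $H^*(Z_k,\one)=\kk[t_1,\ldots,t_k]$ is then a finite
module over $H^*(G,\one)$. Choose homogeneous
$c_1,\ldots,c_N\in H^{>0}(G,\one)$ that generate an ideal of finite
codimension in each of these polynomial rings.

Let $\cK$ be the tensor product of the fibers of the maps
$c_i^{s_i}:\one\to\one[s_i\deg c_i]$. There is a natural map $\cK\to\one$,
and $\cK$ is assembled from shifts $\one[h]$ with $h\ge0$. Tensoring with one
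such fiber preserves the nilpotence hypothesis. We can therefore choose the
$s_i$ successively so that $H^0(G,W\otimes\cK)\to W^G$ is surjective. Then
$\varphi(W^G)$ lies in the image of $H^0(G,M\otimes\cK)$.

Next we apply Lemma~\ref{lem:telescope} to the family $(Q_k)$ and the complex
$M\otimes\cK$, with $b=0$. Hypothesis (a) follows from
Proposition~\ref{prop:standard}, because $m+n-2<e$. For (b), fix $k\ge1$ and
a $k$-character $\chi$, and put $W'=M\otimes\cK\otimes\chi$. We have
$\omega_{Z_k}=\omega_{Q_k}$ and $d_{Z_k}=d_{Q_k}+k(k-1)$. So multiplication
by the top monomial in \eqref{eq:splitting} embeds $\sH^j(Q_k,W')$ naturally
in $\sH^j(Z_k,W')$. By Corollary~\ref{cor:classes}(i), it suffices to show
that $\sH^j(Z_k,W')[y^{-1}]=0$ for $j\ge\|\chi\|$.

Split the blocks $C_i$ one at a time, obtaining
$Z_k=Z^0\supset Z^1\supset\cdots\supset Z^k=B$. The triangle for $x_i$ gives
exact sequences
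\[
\sH^j(Z^i,W')[y^{-1}]\longrightarrow\sH^j(Z^{i-1},W')[y^{-1}]
\xrightarrow{\ t_i\ }\sH^{j+2}(Z^{i-1},W')[y^{-1}].
\]
Because of the factor $\cK$, the classes $c_1,\ldots,c_N$ act nilpotently on
these groups. Hence so does $t_i$. If the left term vanishes for all
$j\ge\|\chi\|$, then $t_i$ is also injective in those degrees, and the middle
term vanishes there. Descending induction from
Proposition~\ref{prop:nonstandard} proves (b).

Thus $\sH^0(Q_0,M\otimes\cK)\to H^0(G,M\otimes\cK)$ is surjective. By
naturality, $\varphi(W^G)$ lies in the image of $\sH^0(Q_0,M)$. This image is
$\tr(M^{G_0})$, by Proposition~\ref{prop:standard}.
\end{proof}

\section{Transfers and tangles}\label{sec:tangles}

We first isolate a family of modules between which every homomorphism is a
linear combination of tangles. We then place in this family two models of the
module that represents $G_0$-invariants. Comparing the two models shows that
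transfers come from the Hecke algebra. The ordering is standard throughout.

\subsection{Translation functors}

Consider tensor products of $V$ and $V^*$. Take as morphisms the linear
combinations of composites and tensor products of braidings, their inverses,
and duality maps. Let $\cD$ be the category obtained by adding direct sums
and the images of idempotent morphisms of this kind. By the skein relation,
$\End_\cD(T)$ is the image of $H_r(q)$.

The ribbon twist of each object of $\cD$ lies in $\cD$, and hence so do the
projections onto its generalized eigenspaces. Let $\vartheta$ be the twist of
$V$. Suppose that the twist of $W$ has the single eigenvalue $\tau$. For
$i\in\mathbb Z/e$, let
\[
\mathsf F_iW\subset W\otimes V,\qquad\mathsf E_iW\subset W\otimes V^*
\]
be the generalized eigenspaces for $\tau\vartheta q^i$ and
$\tau\vartheta^{-1}q^{-i}$. Extend these functors additively. They are
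biadjoint, both on $G$-modules and on $\cD$.

Fix $I\subset\mathbb Z/e$ and an object $Y$ of $\cD$ such that
$\End_G(Y)=\kk$ and $\mathsf F_iY=0$ for all $i\in I$. Let $\mathcal W$
consist of the retracts in $\cD$ of direct sums of objects
$\mathsf E_{i_s}\cdots\mathsf E_{i_1}Y$ with $i_1,\ldots,i_s\in I$.

\begin{lemma}\label{lem:window}
Every $G$-homomorphism between objects of $\mathcal W$ lies in $\cD$.
\end{lemma}

\begin{proof}
For $W$ in $\cD$, a crossing gives an isomorphism
$W\otimes V^*\otimes V\cong W\otimes V\otimes V^*$ that commutes with the
twist. The two possible crossings differ by a multiple of a cup composed with
a cap. Work modulo the morphisms that factor in $\cD$ through sums of copies
of $W$. The isomorphism then also intertwines the double braidings of $V$
with everything to its left. So it identifies $\mathsf F_j\mathsf E_iW$ with
$\mathsf E_i\mathsf F_jW$ in this quotient. It follows that
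$\mathsf F_j\mathsf E_iW$ is a retract in $\cD$ of
$\mathsf E_i\mathsf F_jW\oplus W^{\oplus N}$ for some $N$. By induction on
$s$, the class $\mathcal W$ is stable under $\mathsf F_j$ for $j\in I$.

The adjunction $\Hom_G(\mathsf E_iW,W')\cong\Hom_G(W,\mathsf F_iW')$ matches
the morphisms in $\cD$ on the two sides. We may therefore assume that the
source is $Y$. By central weights,
$\Hom_G(Y,\mathsf E_{i_s}\cdots\mathsf E_{i_1}Y)=0$ for $s>0$. For $s=0$ this
space consists of scalars.
\end{proof}

\subsection{Two rectangles}

We recall some facts over $\mathbb Q(v)$; see \cite{Zh93} and compare
\cite{BS12}. Let $K(\nu)$ be the Kac module of highest weight
$\nu=(\nu_1,\ldots,\nu_m|\nu_{m+1},\ldots,\nu_{m+n})$. Then
$K(\nu)\otimes V^*$ is filtered by the Kac modules whose dominant weights
arise by lowering one coordinate of $\nu$ by one. Lowering a coordinate whose
value is $s$ multiplies the twist by $\vartheta^{-1}q^{-\ell}$, where the
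\emph{label} $\ell$ is
\begin{equation}\label{eq:labels}
s-i\quad\text{for the coordinate }\nu_i\ (i\le m),\qquad
j-m-s\quad\text{for the coordinate }\nu_{m+j}.
\end{equation}
Consider the highest vector of $K(h^m|0)$. Apply the product of all negative
odd root vectors and then the product of all positive ones. Up to a unit of
$\mathbb Z[v^{\pm1}]$, this multiplies the vector by
\begin{equation}\label{eq:kac}
\prod_{i=1}^m\prod_{j=1}^n[h+m+1-i-j]_v .
\end{equation}

Let $h\in\{n,n+1\}$. The hook lengths of the rectangle $(h^m)$ are at most
$m+n<e$, so its Young idempotent is defined over $\mathcal O$ \cite{AM98}.
Let $Y_h\subset V^{\otimes mh}$ be the image of this idempotent. It is the
reduction of a lattice in $K(h^m|0)$. Put
\[
Y=Y_{n+1},\qquad I=\{1-m,\ldots,n\}\subset\mathbb Z/e .
\]
The double braiding on $Y\otimes V$ has eigenvalues $q^{n+1}$ and $q^{-m}$,
given by the contents of the two addable boxes. Since $e>m+n$, neither $n+1$
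nor $-m$ lies in $I$. Thus $\mathsf F_iY=0$ for $i\in I$.

Define
\[
K_{n+1}=Y,\qquad
K_n=\mathsf E_n\mathsf E_{n-1}\cdots\mathsf E_{n-m+1}Y,\qquad
\Pi_h=K_h\otimes Y_h^* .
\]
The projections defining the $\mathsf E_i$ lift to $\mathcal O$. At the
weight $((n+1)^i,n^{m-i}|0)$, lowering the $i$th coordinate has label
$n+1-i$, and every other admissible move has label $n-m$. These labels are
distinct modulo $e$. Hence $K_n$ is also the reduction of a lattice in
$K(n^m|0)$.

Let $z\in K_h$ be a highest vector and $z^*\in Y_h^*$ a lowest vector, and
put $p_h=z\otimes z^*$.

\begin{lemma}\label{lem:rectangles}
We have $\End_G(Y)=\kk$. For $h\in\{n,n+1\}$, evaluation at $p_h$ is an
isomorphism $\Hom_G(\Pi_h,W)\cong W^{G_0}$ for every $G$-module $W$, and
$\Pi_h$ belongs to $\mathcal W$.
\end{lemma}

\begin{proof}
The integers in \eqref{eq:kac} lie between $1$ and $m+n$, so the product is
nonzero in $\kk$. The modules $K_h$ and $Y_h$ have dimension $2^{mn}$. They
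are therefore free of rank one over each of the two odd exterior algebras. In
particular, they are generated by their highest vectors, which gives
$\End_G(Y)=\kk$. Also, $z^*$ generates $Y_h^*$ over $P$.

The line $\kk z$ is $P$-stable, so the submodule generated by $p_h$ contains
$z\otimes Y_h^*$. By adjunction, a homomorphism that kills this subspace
corresponds to a homomorphism from $K_h$ that kills $z$, and so is zero.
Hence the $G_0$-invariant vector $p_h$ generates $\Pi_h$. By (Q1), the module
representing $W\mapsto W^{G_0}$ has dimension $4^{mn}=\dim\Pi_h$. This proves
the isomorphism. The same argument applies over $\mathbb Q(v)$.

In $\cD$, the object $\Pi_h$ is a retract of
$K_h\otimes V^{*\otimes mh}=\bigoplus\mathsf E_{i_{mh}}\cdots\mathsf E_{i_1}K_h$.
It remains to show that its component in a summand is zero unless all the
indices lie in $I$. These components are defined over $\mathcal O$, so we may
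work over $\mathbb Q(v)$. A nonzero component requires a Kac subquotient
$K(\nu)$ with $K(\nu)^{G_0}\ne0$. Then $\nu$ is a sum of distinct positive
odd roots, so $\nu_i\ge0$ for $i\le m$ and $\nu_{m+j}\ge-m$. By
\eqref{eq:labels}, all labels on a path from $(h^m|0)$ down to $\nu$ lie
between $1-m$ and $n$.
\end{proof}

\subsection{The image of the transfer}

We need one observation about shuffles. Split the alphabet into an initial
and a final interval. The \emph{pattern} of a word records the interval
containing each of its letters. By \eqref{eq:R}, the positive braid of a
shuffle maps the words with sorted pattern to the shuffled words, with
coefficient $1$. The matrices $\check R_i$ are symmetric. Hence the reverse
braid, followed by projection onto the sorted pattern, undoes the shuffle and
kills all other patterns.

\begin{theorem}\label{thm:tangles}
The space $\tr(M^{G_0})\subset M^G=\End_G(T)$ lies in the image of $H_r(q)$.
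\end{theorem}

\begin{proof}
Call a $G_0$-homomorphism $g:W\to W'$ between objects of $\cD$
\emph{admissible} if $g(u)=f(p_h\otimes u)$ for some morphism
$f:\Pi_h\otimes W\to W'$ of $\cD$. By Lemmas~\ref{lem:window}
and~\ref{lem:rectangles}, the isomorphism $\Pi_n\cong\Pi_{n+1}$ sending $p_n$
to $p_{n+1}$ lies in $\cD$, and so does its inverse. Admissibility is
therefore independent of $h$. It is preserved by linear combinations and by
composition with morphisms of $\cD$. The evaluation $Y\otimes Y^*\to\one$
shows that the identity of $\one$ is admissible.

We claim that every $G_0$-endomorphism of $T$ is admissible. Let
$\pi_0,\pi_1$ be the projections of $V$ onto $V_0,V_1$. The nondiagonal terms
of the braiding $c$ raise the first tensor factor and lower the second. So,
for $u\in V$,
\[
c(z\otimes u)=(v^h\pi_0+\pi_1)u\otimes z,\qquad
c(u\otimes z^*)=z^*\otimes(v^{-h}\pi_0+\pi_1)u .
\]
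The morphism $(c_{K_h,V}\otimes1)(1\otimes c_{V,Y_h^*}^{-1})$ of $\cD$ thus
sends $p_h\otimes u$ to $(q^h\pi_0+\pi_1)u\otimes p_h$. If $g$ is admissible,
it follows that $(q^h\pi_0+\pi_1)\otimes g$ is admissible for both values of
$h$. Since $q\ne1$, so are $\pi_0\otimes g$ and $\pi_1\otimes g$. In
particular, each projection $\pi_0^{\otimes a}\otimes\pi_1^{\otimes(r-a)}$ is
admissible. By \cite{DPS98}, $H_a(q)\otimes H_{r-a}(q)$ gives all
$G_0$-endomorphisms of its image. The observation about shuffles now proves
the claim.

Let $g\in M^{G_0}$. By the claim, there is a morphism $f:\Pi_{n+1}\to M$ of
$\cD$ with $f(p_{n+1})=g$. Naturality of \eqref{eq:transfer} gives
$\tr(g)=f(\tr(p_{n+1}))$. The space $(Y\otimes Y^*)^G$ is spanned by the
coevaluation, which lies in $\cD$. Hence $\tr(g)\in\End_\cD(T)$.
\end{proof}

\section{Schur--Weyl duality, annihilators, and the mirabolic case}
\label{sec:proofs}

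We now prove Theorem~\ref{thm:A}, and then derive Theorems~\ref{thm:B}
and~\ref{thm:C} from it.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By the reductions in Section~\ref{sec:prelim} and Lemma~\ref{lem:reorder}, we
may assume that $e$ is finite, $m\ge n$, and the ordering is standard. We use
induction on $n$. The case $n=0$ is \cite{DPS98}.

Let $f$ commute with $\mathscr S_q(m|n,r)$. This algebra is dual to the
degree $r$ part of the FRT bialgebra, so $f$ is a $G$-endomorphism of $T$.
Let $V'\subset V$ be spanned by the letters outside $C_n$. Then
$T'=V'^{\otimes r}$ is a direct summand of the $H_r(q)$-module $T$. So $f$
preserves $T'$ and commutes there with $\mathscr S_q(m-1|n-1,r)$. By
induction, we may subtract an element of $H_r(q)$ and assume that $f(T')=0$.

The space $T'$ is the sum of the weight spaces of $C_n$-degree zero. All
weights of $X=f(T)$ therefore have positive $C_n$-degree. Regard $f$ as an
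invariant in $X\otimes T^*\subset M$. By Proposition~\ref{prop:nilpotent} and
Theorem~\ref{thm:transfer}, it is a transfer. By Theorem~\ref{thm:tangles},
it lies in the image of $H_r(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Over $\mathbb Q(v)$, the image of the Hecke algebra has dimension
$D=\sum_{\lambda_{m+1}\le n}(f^\lambda)^2$ and equals the centralizer of the
Schur superalgebra \cite{Mo03,Mi06}. The Schur superalgebra commutes with
base change from $\mathcal O$. This follows from the Mackey formula, since
$q\ne-1$ when $mn\ne0$. Under specialization, the dimension of the image can
only fall and that of the centralizer can only rise. By Theorem~\ref{thm:A},
both equal $D$. The map from the Hecke algebra to $\End(T)$ over the local
domain $\mathcal O$ thus has the same rank at the generic and closed points.
Its kernel therefore commutes with base change, and has rank $r!-D$.
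\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\overline H_a$ be the image of $H_a(q)$ on $V^{\otimes a}$. By
Theorem~\ref{thm:A}, the centralizer of $\mathscr S_q(m|n;\le r)$ is
\[
\mathcal C=\bigoplus_{a=0}^r\operatorname{Mat}_{\binom ra}(\overline H_a).
\]
By \eqref{eq:R}, it contains the mirabolic image. The projection
$\mathcal P_{r-a}$ kills the words with more than $a$ nonstar letters. On
words with exactly $a$ such letters, it is the projection onto the sorted
pattern. Apply the observation about shuffles, with initial interval
$\{\star\}$. It shows that the ideal generated by $\mathcal P_{r-a}$ maps
onto the $a$th summand of $\mathcal C$, and this ideal maps to zero in all
later summands. Induction on $a$ shows that the mirabolic image is
$\mathcal C$. Finally, the centralizer of $\mathcal C$ is
$\bigoplus_a\End_{\overline H_a}(V^{\otimes a})=\mathscr S_q(m|n;\le r)$.
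\end{proof}

\begin{remark}
A hypothesis on $e$ is necessary, by the antisymmetrizer argument that
\cite{CEKO} gives for $q=1$. Suppose that $n\ge1$ and $3\le e\le m+1$, and
put $r=m+(e-1)n+1$. Every word of length $r$ repeats an even letter or
contains some odd letter $e$ times. So the $q$-antisymmetrizer kills
$V^{\otimes r}$. On the other hand $r<(m+1)(n+1)$, so the centralizer has
dimension at least $r!$. The duality therefore fails.
\end{remark}

\begin{thebibliography}{CEKO}

\bibitem[AM98]{AM98} A.~K. Aiston and H.~R. Morton, \emph{Idempotents of
Hecke algebras of type $A$}, J. Knot Theory Ramifications \textbf{7} (1998).

\bibitem[An03]{An03} H.~H. Andersen, \emph{The strong linkage principle for
quantum groups at roots of $1$}, J. Algebra \textbf{260} (2003).

\bibitem[BIK08]{BIK08} D.~Benson, S.~B. Iyengar and H.~Krause, \emph{Local
cohomology and support for triangulated categories}, Ann. Sci. \'Ec. Norm.
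Sup\'er. \textbf{41} (2008).

\bibitem[BR87]{BR87} A.~Berele and A.~Regev, \emph{Hook Young diagrams with
applications to combinatorics and to representations of Lie superalgebras},
Adv. Math. \textbf{64} (1987).

\bibitem[BKN10]{BKN10} B.~D. Boe, J.~R. Kujawa and D.~K. Nakano,
\emph{Cohomology and support varieties for Lie superalgebras}, Trans. Amer.
Math. Soc. \textbf{362} (2010).

\bibitem[Br17]{Br17} J.~Brundan, \emph{Representations of the oriented skein
category}, arXiv:1712.08953.

\bibitem[BS12]{BS12} J.~Brundan and C.~Stroppel, \emph{Highest weight
categories arising from Khovanov's diagram algebra IV: the general linear
supergroup}, J. Eur. Math. Soc. \textbf{14} (2012).

\bibitem[CR08]{CR08} J.~Chuang and R.~Rouquier, \emph{Derived equivalences
for symmetric groups and $\mathfrak{sl}_2$-categorification}, Ann. of Math.
\textbf{167} (2008).

\bibitem[CEKO]{CEKO} K.~Coulembier, P.~Etingof, A.~Kleshchev and V.~Ostrik,
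\emph{Super invariant theory in positive characteristic}, arXiv:2211.11933.

\bibitem[DP76]{DP76} C.~De Concini and C.~Procesi, \emph{A characteristic
free approach to invariant theory}, Adv. Math. \textbf{21} (1976).

\bibitem[Do96]{Do96} S.~Donkin, \emph{Standard homological properties for
quantum $GL_n$}, J. Algebra \textbf{181} (1996).

\bibitem[DPS98]{DPS98} J.~Du, B.~Parshall and L.~Scott, \emph{Quantum Weyl
reciprocity and tilting modules}, Comm. Math. Phys. \textbf{195} (1998).

\bibitem[DR11]{DR11} J.~Du and H.~Rui, \emph{Quantum Schur superalgebras and
Kazhdan--Lusztig combinatorics}, J. Pure Appl. Algebra \textbf{215} (2011).

\bibitem[DS05]{DS05} M.~Duflo and V.~Serganova, \emph{On associated variety
for Lie superalgebras}, arXiv:math/0509198.

\bibitem[FP86]{FP86} E.~M. Friedlander and B.~J. Parshall, \emph{Cohomology
of Lie algebras and algebraic groups}, Amer. J. Math. \textbf{108} (1986).

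\bibitem[GK93]{GK93} V.~Ginzburg and S.~Kumar, \emph{Cohomology of quantum
groups at roots of unity}, Duke Math. J. \textbf{69} (1993).

\bibitem[Ja03]{Ja03} J.~C. Jantzen, \emph{Representations of algebraic
groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[JL26]{JL26} N.~Jing and N.~Liu, \emph{Quantum super Schur--Weyl
duality and character formulas for mirabolic Hecke algebras},
arXiv:2610.11101.

\bibitem[KT91]{KT91} S.~M. Khoroshkin and V.~N. Tolstoy, \emph{Universal
$R$-matrix for quantized (super)algebras}, Comm. Math. Phys. \textbf{141}
(1991).

\bibitem[KT94]{KT94} S.~M. Khoroshkin and V.~N. Tolstoy, \emph{Twisting of
quantum (super)algebras}, arXiv:hep-th/9404036.

\bibitem[Ma89]{Ma89} Yu.~I. Manin, \emph{Multiparametric quantum deformation
of the general linear supergroup}, Comm. Math. Phys. \textbf{123} (1989).

\bibitem[Mi06]{Mi06} H.~Mitsuhashi, \emph{Schur--Weyl reciprocity between the
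quantum superalgebra and the Iwahori--Hecke algebra}, Algebr. Represent.
Theory \textbf{9} (2006).

\bibitem[Mo03]{Mo03} D.~Moon, \emph{Highest weight vectors of irreducible
representations of the quantum superalgebra $U_q(gl(m,n))$}, J. Korean Math.
Soc. \textbf{40} (2003).

\bibitem[SS21]{SS21} S.~V Sam and A.~Snowden, \emph{Cohomology of flag
supervarieties and resolutions of determinantal ideals}, arXiv:2108.00504.

\bibitem[Wan26]{Wan26} J.~Wan, \emph{Mirabolic Hecke algebras, Schur--Weyl
duality and Frobenius character formulas}, arXiv:2603.00603.

\bibitem[ZZ06]{ZZ06} H.~Zhang and R.~B. Zhang, \emph{Dual canonical bases for
the quantum general linear supergroup}, J. Algebra \textbf{304} (2006).

\bibitem[Zh93]{Zh93} R.~B. Zhang, \emph{Finite dimensional irreducible
representations of the quantum supergroup $U_q(gl(m/n))$}, J. Math. Phys.
\textbf{34} (1993).

\end{thebibliography}

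\end{document}
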